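\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}}
\begin{document}
\begin{center}
{\Large A Unified Model in which Every Proton Decay\\
Yields at Least Three Leptons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a renormalizable extension of the left--right symmetric
model, with a single gauge coupling, in which an unbroken symmetry
forbids every nucleon decay with fewer than three leptons. The dominant
mode is $P\to e^+\bar\nu\bar\nu$. We show that no such symmetry exists
in $SU(5)$ or $SO(10)$, and that one does exist in trinification. The
absolute minimum of the potential is found in closed form. The gauge
couplings unify at $9\times10^{13}$ GeV without gravitational
corrections. With this scale, leptoquarks of mass 2 TeV give a lifetime
of order $10^{33}$ years.
\end{abstract}

\section{Introduction}

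The present limits on the two body and three lepton decays of the proton
differ by two orders of magnitude. Super--Kamiokande finds \cite{sk1,sk2}
$$\tau(P\to e^+\pi^0)>2.4\times10^{34}\ {\rm yr},\qquad
\tau(P\to e^+\nu\nu)>1.7\times10^{32}\ {\rm yr}.$$
Since the neutrinos are not seen, the second search covers the modes
\begin{equation}
P\to e^+\nu\nu,\qquad P\to e^+\nu\bar\nu,\qquad
P\to e^+\bar\nu\bar\nu . \label{modes}
\end{equation}

Following earlier suggestions \cite{pati}, Brahmachari, O'Donnell and
Sarkar \cite{bos} proposed an $SO(10)$ model for the second of these
modes. They checked the extremum conditions of its potential, and found
that its couplings unify only with the help of Planck scale operators.
No symmetry forbids two body decay in that model. This matters, because
in a class of leptoquark interactions which includes theirs, closing a
lepton line gives a two body decay much faster than the three lepton one
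\cite{dfs}.

Later models have been built without unification. Hambye and Heeck
\cite{hh} protect three lepton modes by lepton flavor symmetries, which
must be broken to allow neutrino mixing. The third mode in Eq.\
(\ref{modes}) belongs to the $\Delta L=3$ class of Weinberg
\cite{weinberg}, which has been obtained from leptoquarks and Higgs
triplets \cite{gs}; a related rule holds in six dimensions \cite{adpy}.
The work closest to ours is that of Fonseca, Hirsch and Srivastava
\cite{fhs}. They add leptoquarks to the standard model and impose
conservation of lepton number modulo three (lepton triality). Their
leading decays have four bodies and come from an operator of dimension
13. The low energy operators for three lepton decays have recently been
classified \cite{eft}.

In this paper we give what is, to our knowledge, the first unified model
in which the proton decays but all its one lepton modes vanish exactly.
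We first show that this is impossible in $SO(10)$, and then construct the
model and compute its decay rate. We next write down a potential and
prove that the required vacuum is its absolute minimum. Finally we show
that the couplings unify with renormalizable interactions alone.

\section{A Selection Rule for Proton Decay}

Let $\Omega$ be an exact internal symmetry which leaves the vacuum
invariant and commutes with $G_{std}=SU(3)_c\times SU(2)_L\times U(1)_Y$.
On the three quark doublets $Q$ it commutes with the squared mass
matrices of both the up and the down quarks. The masses are distinct and
all families mix, so $\Omega$ is a common phase there. Neutrino mixing
gives the same conclusion for the leptons. Hence
$\Omega=\exp i(\theta_BB+\theta_LL)$ on the known fermions.

The first two final states in Eq.\ (\ref{modes}) have the same $B$ and
$L$ as $\pi^+\nu$ and $e^+\pi^0$ respectively. Only the third can
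therefore be protected exactly. This needs $e^{2i\theta_L}\neq1$, and
hence Dirac neutrinos \cite{fhs}.

Now consider any weakly coupled four dimensional $SO(10)$ theory with the
usual embedding of $G_{std}$. We allow arbitrary representations. We
assume only that, apart from singlets, the fermions which are massless
before electroweak breaking are the three families. On the gauge fields
$\Omega$ acts as conjugation by an element of $O(10)$ which commutes with
$G_{std}$. Under $G_{std}$ we have
$\mathbb R^{10}=\mathbb C^3\oplus\mathbb C^2$, so by Schur's lemma this
element is a phase on each summand. A hypercharge rotation makes the two
phases equal. The resulting symmetry $\Omega'$ commutes with $SU(5)$.

We now apply a counting argument of the kind used in refs.\ \cite{witten}.
Let $N(\varpi,\zeta)$ be the number of left--handed fermions with $SU(5)$
weight $\varpi$ and $\Omega'=\zeta$, and let
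$$I(\varpi,\zeta)=N(\varpi,\zeta)-N(-\varpi,\zeta^*).$$
Each eigenspace of $\Omega'$ is a representation of $SU(5)$, so $I$ is
constant on Weyl orbits. The group $G_{std}$ contains the maximal torus
of $SU(5)$. Mass terms invariant under $G_{std}$ therefore pair
$(\varpi,\zeta)$ with $(-\varpi,\zeta^*)$, and massive fermions cancel in
$I$.

The weights of $Q$, $u^c$ and $e^c$ form one Weyl orbit, and no massless
fermion has an opposite weight. It follows that $\Omega'$ has the same
eigenvalues on $u^c$ and on $e^c$ as on $Q$, where it is a single phase.
Then $QQ(u^ce^c)^\dagger$ is invariant under $\Omega'$, and so under
$\Omega$. This operator gives $P\to e^+\pi^0$. The proof for $SU(5)$ is
the same. Thus {\it in neither group can an unbroken symmetry forbid the
two body decay}.

We turn instead to trinification \cite{trin,sww}. Label the factors
$SU(3)_c$, $SU(3)_L$, $SU(3)_R$ by $s=1,2,3$, taken modulo three. Our
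symmetry group $G$ is generated by the cyclic permutation $s\to s+1$,
which makes the gauge couplings equal, and by the triples of unitary
$3\times3$ matrices $U_s$ with
\begin{equation}
\delta_s^3=1,\qquad \delta_s\equiv\det U_s/\det U_{s+1}. \label{group}
\end{equation}
A phase common to the $U_s$ acts on no field and is divided out. So Eq.\
(\ref{group}) adds only discrete phases to $SU(3)^3$. These phases are
known from orbifold gauge theories \cite{grw}. The breaking chain is
\begin{align*}
G&\ \longrightarrow\ SU(3)_c\times SU(2)_L\times SU(2)_R\times U(1)_{B-L}
\times Z_3\\
&\ \longrightarrow\ G_{std}\times Z_3
\ \longrightarrow\ SU(3)_c\times U(1)_{em}\times Z_3 ,
\end{align*}
with the first two steps at the unification scale $M_U$.

The fields are listed in Table \ref{t1}. A matrix field transforms as
$A_s\to U_sA_sU_{s+1}^\dagger$ times the phase shown, and a singlet by
that phase alone.
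\begin{table}[htb]
\centering
\begin{tabular}{|c||c|c||c|c|c|c|c|}
\hline
&\multicolumn{2}{c||}{fermions}&\multicolumn{5}{c|}{scalars}\\ \hline
field&$\psi_s$&$n_s$&$\phi^u_s,\phi^d_s,\phi^D_s,S_s$&$\phi^e_s$&$\xi_s$
&$\chi_s$&$\eta_s$\\ \hline
size&$3\times3$&1&$3\times3$&$3\times3$&$3\times3$&$3\times3$&1\\ \hline
phase&1&$\delta_s$&1&$\delta_s^{-1}$&$\delta_s$&$\delta_{s-1}$
&$\delta_s$\\ \hline
\end{tabular}
\caption{Field content. The fermions are left--handed and come in three
families.}
\label{t1}
\end{table}

With color indices suppressed,
$$\psi_1=\begin{pmatrix}u&d&D\end{pmatrix},\qquad
\psi_2=\begin{pmatrix}\bar E^0&E^-&e\\ E^+&E^0&\nu\\ e^c&\nu^c&N
\end{pmatrix},\qquad
\psi_3=\begin{pmatrix}u^c\\ d^c\\ D^c\end{pmatrix}.$$
Up to an $SU(3)^3$ rotation, the $U_s$ multiply $\psi_s$ by a cube root
of $\delta_s$. An $SU(3)_s$ instanton has nine zero modes of $\psi_s$ and
nine of $\psi_{s-1}$, so its vertex is multiplied by
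$\delta_s^3\delta_{s-1}^3=1$. With three families, instantons thus
respect $G$.

For two matrices define
$(A\times B)_{\alpha i}=\epsilon_{\alpha\beta\gamma}\epsilon_{ijk}
A_{j\beta}B_{k\gamma}$. Apart from the phases of $A$ and $B$, it
transforms into $\delta_sU_{s+1}(A\times B)U_s^\dagger$. The Yukawa
couplings allowed by $G$ are then
\begin{align}
-{\cal L}_{Yuk}=\sum_s\Big[&\sum_{A=\phi^u,\phi^d,\phi^D,S}
Y_A\,\tr(A_s\psi_{s+1}\psi_{s+2})
+\tfrac12h\,\tr\big(\phi^e_s\,(\psi_s\times\psi_s)\big)\nonumber\\
&+f\,n_s\tr(\xi_s^\dagger\psi_s)+f'\,n_{s-1}\tr(\chi_s^\dagger\psi_s)
\nonumber\\
&+\eta_s(k\,n_{s+1}n_{s+2}+k'\,n_sn_s)\Big]+{\rm h.c.}, \label{yuk}
\end{align}
where all couplings are matrices in family space.

Let $T_{ij}$ be the matrix whose only nonzero entry is a 1 in position
$(i,j)$. In Section 5 we show that only the colorless fields, $s=2$,
acquire $vev$s, and that these are
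\begin{gather}
\eta_2=w,\qquad \xi_2=\phi^D_2=wT_{33},\qquad \chi_2=wT_{32},\qquad
S_2=0,\nonumber\\
\phi^u_2=vT_{11},\qquad \phi^d_2=vT_{22},\qquad
\phi^e_2={\rm diag}(c_1v,\,c_2v,\,c_3w). \label{vev}
\end{gather}
Here $w\sim M_U$, the $c_i$ are real, and
$(2+c_1^2+c_2^2)v^2=(174\ {\rm GeV})^2$.

With $\omega=e^{2\pi i/3}$, consider the element of $G$
\begin{equation}
\Omega:\qquad U_1=1,\qquad U_2=U_3={\rm diag}(1,1,\omega^{-1}),
\end{equation}
for which $(\delta_1,\delta_2,\delta_3)=(\omega,1,\omega^{-1})$. It fixes
$\eta_2$ and all the diagonal $vev$s. It also fixes
$\langle\chi_2\rangle$, since $\delta_1$ cancels the factor $\omega^{-1}$
from $U_2$. Hence $\Omega$ is unbroken. Its values on the fermions are
\begin{align*}
\omega&:\quad \nu,\ e,\ D,\ n_1;\\
\omega^{-1}&:\quad \nu^c,\ e^c,\ D^c,\ n_3;\\
1&:\quad u,\ d,\ u^c,\ d^c,\ E,\ N,\ n_2 .
\end{align*}
On the known particles this is the lepton triality $\omega^L$.

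We must still check that the leptons with $\Omega=1$ are too heavy to be
emitted. Eqs.\ (\ref{yuk}) and (\ref{vev}) give, up to signs,
\begin{equation}
M_u=vY_{\phi^u},\quad M_d=vY_{\phi^d},\quad M_D=wY_{\phi^D},\quad
M_e=c_2vh,\quad M_E=c_3wh . \label{mass}
\end{equation}
For nonsingular $f$ and $f'$ and small $k$ and $k'$, the field $N$ pairs
with $n_2$ with mass $wf$, and $\nu^c$ pairs with $n_1$ with mass $wf'$.
The doublets $E$ will turn out to be heavier than $10^5$ GeV.

The mass terms $-c_1v\,\nu h\nu^c+w\,n_1(f'\nu^c+k^Tn_3)$ form a Dirac
see--saw \cite{dirac}. Eliminating the heavy pair leaves Dirac neutrinos
with $\nu_R=n_3^\dagger$ and
\begin{equation}
M_\nu=c_1v\,h\,f'^{-1}k^T . \label{nu}
\end{equation}
The matrices $Y_{\phi^u}$, $Y_{\phi^d}$ and $k$ are arbitrary, and $h$ is
an arbitrary symmetric matrix. All observed masses and mixings can
therefore be reproduced.

The selection rule now follows. The only fermions lighter than the
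nucleon are $e$, $\mu$ and the neutrinos. Angular momentum requires an
odd number of them in the final state, and $\Omega$ requires
$L\equiv0\pmod3$. Hence $|L|\geq3$. {\it Every nucleon decay contains at
least three leptons, and by charge conservation the only three body
decays of the proton are $P\to\ell^+\bar\nu\bar\nu$.} Loops and
$G$--invariant operators of higher dimension cannot change this.

\section{The Decay Mechanism}

The rule would be empty if the proton were stable, so we now compute its
width. Let $\xi_u$ and $\xi_d$ be the first two rows of $\xi_3$, with a
common mass $m_\xi$. Let $S$ be the third row of $S_3$, with mass
$M_S\sim M_U$.

For simplicity we choose the Yukawa matrices so that $u^c$ and $d^c$ are
mass eigenstates together and $f$ is diagonal. We take $Y_S$ to have a
single entry $y$, for the doublets containing $u$ and $e$. From here on
$f$ denotes $f_{11}$. Eq.\ (\ref{yuk}) and the potential of Section 4
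contain
\begin{equation}
-{\cal L}=f\,n_3(\xi_u^\dagger u^c+\xi_d^\dagger d^c)+y\,S(ue+d\nu)
-\kappa M\epsilon^{abc}\xi_{ua}\xi_{db}S_c+{\rm h.c.}
\end{equation}
Couplings of this type were used in ref.\ \cite{fhs}. There the singlet
fermion is heavy and all three scalars are light. Here the singlet is
part of the light neutrino, and one scalar lies at $M_U$.

At low energy $\xi_u=-f(n_3u^c)/m_\xi^2$, $\xi_d=-f(n_3d^c)/m_\xi^2$ and
$S=-y(ue+d\nu)^\dagger/M_S^2$. Using
$(n_3u^c)(n_3d^c)=-\frac12(n_3n_3)(u^cd^c)$ we obtain an operator of
dimension nine,
\begin{gather}
{\cal L}_{eff}=\frac C2\,\epsilon_{abc}(u_R^ad_R^b)
(u_L^ce_L+d_L^c\nu_L)(\nu_R\nu_R)+{\rm h.c.},\label{eff}\\
C=\frac{f^2}{\Lambda m_\xi^4},\qquad
\Lambda=\frac{M_S^2}{\kappa yM},\nonumber
\end{gather}
where $a,b,c$ are color indices. Running down to 2 GeV multiplies $C$ by
a factor of order one. We have not computed it and absorb it in
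$\Lambda$.

The hadronic matrix element is
$\langle0|\epsilon_{abc}(u_R^ad_R^b)u_L^c|P\rangle=\alpha_pP_Lu_p$, with
$\alpha_p=-0.0144(3)(21)$ GeV$^3$ at 2 GeV \cite{lat}. We neglect lepton
masses and put $x=2E_e/m_p$. The squared amplitude summed over spins is
$$|C\alpha_p|^2(2p\cdot p_e)(2p_1\cdot p_2)
=|C\alpha_p|^2m_p^4\,x(1-x),$$
where $p_{1,2}$ are the antineutrino momenta. The phase space is
$m_p^2\,x\,dx/128\pi^3$. We include $1/2m_p$, a factor $1/2$ for the
proton spin and another for the identical antineutrinos. Then
\begin{equation}
\Gamma_3=\frac{|C\alpha_p|^2m_p^5}{12288\,\pi^3},\qquad
\frac{d\Gamma_3}{dx}=12\,\Gamma_3\,x^2(1-x),
\end{equation}
and numerically
\begin{equation}
\tau(P\to e^+\bar\nu\bar\nu)\simeq\frac{1.35\times10^{32}\ {\rm yr}}{f^4}
\left(\frac{\Lambda}{10^{14}\ {\rm GeV}}\right)^2
\left(\frac{m_\xi}{2\ {\rm TeV}}\right)^8. \label{life}
\end{equation}
By isospin, the invisible decay $n\to\bar\nu\bar\nu\bar\nu$ has width
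$|V_{ud}|^2\Gamma_3$.

The same operator gives $P\to\pi^0e^+\bar\nu\bar\nu$ and
$P\to\pi^+\bar\nu\bar\nu\bar\nu$. We bound these at leading order in
chiral perturbation theory \cite{cwh}. Let $q$ be the total lepton
momentum, $z=q^2/m_p^2$ and $\mu=m_\pi^2/m_p^2$. For a $\pi^0$, the
contact and nucleon pole graphs replace $P_Lu_p$, up to a phase, by
$$\frac{P_L}{2F_\pi}\left[1-g_A
\frac{(\gamma\!\cdot\!q+m_p)\,\gamma\!\cdot\!p_\pi\,\gamma_5}{q^2-m_p^2}
\right]u_p
=\frac1{2F_\pi}\left[\rho_1P_L+\rho_2\frac{\gamma\!\cdot\!q}{m_p}P_R
\right]u_p,$$
with $\rho_1=1+g_A(1+z)/(1-z)$ and $\rho_2=-2g_A/(1-z)$. The lepton
tensor, integrated over its phase space, is proportional to
$z^2\gamma\!\cdot\!q$. The pion phase space is $m_p^2K\,dz/16\pi^2$, where
$K^2=(1-z)^2-2\mu(1+z)+\mu^2$. Therefore
$$\frac{\Gamma_{\pi^0}}{\Gamma_3}=\frac{m_p^2}{128\pi^2F_\pi^2}
\int_0^{(1-\sqrt\mu)^2}\!\!dz\,Kz^2
\left[(1+z-\mu)(\rho_1^2+z\rho_2^2)+4z\rho_1\rho_2\right].$$
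Setting $\mu=0$ increases $K$, the bracket and the range. The bracket
then equals $(1+g_A^2)(1+z)+2g_A(1-z)$. Since
$\Gamma_{\pi^+}\leq2\Gamma_{\pi^0}$ by isospin,
\begin{equation}
\frac{\Gamma_{\pi^0}+\Gamma_{\pi^+}}{\Gamma_3}\leq
\frac{m_p^2\,(2+g_A+2g_A^2)}{640\pi^2F_\pi^2}\simeq0.11
\end{equation}
for $g_A=1.27$ and $F_\pi=92$ MeV. Kaon modes are further suppressed by
$|V_{us}|^2$, and two pion modes are of higher order. The three body mode
is thus the dominant one.

\section{A Cyclically Symmetric Potential}

We need a potential which gives Eq.\ (\ref{vev}) and keeps $\xi_u$ and
$\xi_d$ light. The extremum conditions are not enough here. Light colored
scalars with a cubic coupling of order $M_U$ could have a deeper minimum
which breaks color. We avoid this by building the potential from squares.

For each $s$ define the following polynomials, in which all fields carry
that index:
\begin{align*}
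P_1&=\eta^2-w\eta^*, & P_7&=\phi^u\xi^\dagger,\\
P_2&=\xi\times\xi, & P_8&=\phi^u\chi^\dagger,\\
P_3&=\chi\times\chi, & P_9&=\eta\phi^d-(\phi^u\times\xi)^\dagger,\\
P_4&=\chi\chi^\dagger-\xi\xi^\dagger, & P_{10}&=w\phi^D-\eta^*\xi,\\
P_5&=\chi\xi^\dagger, &
P_{11}&=\eta^*\phi^e-\eta(c_1\phi^u+c_2\phi^d+c_3\phi^D),\\
P_6&=\xi^\dagger\phi^u, &
P_{12}&=MS-\tfrac12\kappa(\xi\times\xi)^\dagger .
\end{align*}
Each is covariant under $G$. Indeed, since $\delta_s^3=1$, all terms of
$P_1$ carry the phase $\delta_s^{-1}$, all terms of $P_9$ and $P_{11}$
carry $\delta_s$, and those of $P_4$, $P_{10}$ and $P_{12}$ carry none.

Write $\|A\|^2=\tr A^\dagger A$, and let $A$ and $B$ run over the eight
scalars of Table \ref{t1}. The potential is
\begin{equation}
V=V_P+V_r+V_{mix}, \label{pot}
\end{equation}
where
\begin{align*}
V_P&=\sum_s\sum_{j=1}^{12}\lambda_j\|P_{j,s}\|^2,\\
V_r&=\sum_A\lambda_A\Big(\sum_s\|A_s\|^2-r_A^2\Big)^2,\\
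V_{mix}&=\sum_s\Big[\sum_{A,B}\epsilon_{AB}\|A_s\|^2\|B_{s+1}\|^2
+\lambda'\|\xi_s\xi_{s+1}\|^2\Big].
\end{align*}
The constant $r_A$ is the norm of $A_2$ in Eq.\ (\ref{vev}). The
parameters $w$, $v$, $M$ and all the $\lambda$'s and $\epsilon$'s are
positive, and we normalize $\lambda_{12}=1$. This potential is
renormalizable and invariant under $G$. The cubic coupling used in
Section 3 is the cross term of $\|P_{12,3}\|^2$. Eq.\ (\ref{pot}) is not
the most general invariant potential, and we treat the remaining terms at
the end of the next section.

\section{The Absolute Minimum of the Potential}

We have $V\geq0$, and $V=0$ at Eq.\ (\ref{vev}) because
$T_{11}\times T_{33}=T_{22}$. So Eq.\ (\ref{vev}) is an absolute minimum.
We now show that every other one is related to it by $G$.

At an absolute minimum each term vanishes. Any two values of $s$ are
neighbors, so $V_{mix}=0$ allows nonzero fields for only one $s$. By a
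cyclic permutation we take $s=2$, and color is then unbroken. The
condition $V_r=0$ fixes the norms.

Next, $P_1=0$ gives $\eta^3=w^3$, and a transformation with suitable
$\delta_2$ makes $\eta=w$. The condition $P_2=0$ says that $\xi$ has rank
one, so $SU(3)_L\times SU(3)_R$ brings it to $wT_{33}$. By $P_4=0$ only
the third row of $\chi$ is nonzero, and by $P_5=0$ its last entry
vanishes. An $SU(2)_R$ rotation gives $\chi=wT_{32}$.

The conditions $P_6=P_7=P_8=0$ remove the third row and the last two
columns of $\phi^u$. An $SU(2)_L$ rotation gives $\phi^u=vT_{11}$. Finally
$P_9,\dots,P_{12}$ determine $\phi^d$, $\phi^D$, $\phi^e$ and $S$, with the
values in Eq.\ (\ref{vev}). {\it The absolute minimum is therefore unique
up to $G$, for all positive values of the couplings.}

We now turn to the masses. From $V_{mix}$ the fields with $s=1,3$ receive
\begin{equation}
m^2(A_1)=\sum_B\epsilon_{AB}r_B^2,\qquad
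m^2(A_3)=\sum_B\epsilon_{BA}r_B^2 .
\end{equation}
The third column of $\xi_1$ and the third row of $\xi_3$ receive a
further $\lambda'w^2$. The only other quadratic terms in these fields are
positive masses for $\eta$, $\phi^D$ and $S$ from $P_1$, $P_{10}$ and
$P_{12}$.

We take $\epsilon_{\xi B}=\epsilon_{B\xi}\sim m_\xi^2/w^2$, with the other
$\epsilon$'s and $\lambda'$ of order one. The light colored scalars are
then $\xi_u$, $\xi_d$ and the doublet $\xi_Q$ formed by the first two
columns of $\xi_1$. They make up a left--right symmetric set of common
mass $m_\xi$. As in ref.\ \cite{bos}, this is a fine tuning.

Since $V$ is a sum of squares, a fluctuation with $s=2$ is massless only
if the first variation of every squared quantity vanishes. The variation
of $P_1$ sets $\delta\eta=0$. That of $P_2$ removes the upper $2\times2$
block of $\delta\xi$, and $V_r$ removes ${\rm Re}\,\delta\xi_{33}$. The
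nine remaining components of $\delta\xi$ are gauge directions, which we
subtract.

Then $P_3$ removes $\delta\chi_{11}$, $\delta\chi_{21}$, $\delta\chi_{13}$
and $\delta\chi_{23}$; $P_4$ removes $\delta\chi_{12}$, $\delta\chi_{22}$
and ${\rm Re}\,\delta\chi_{32}$; and $P_5$ removes $\delta\chi_{33}$. The
three remaining components are $SU(2)_R$ directions, which we also
subtract. Now $P_6,\dots,P_{12}$ express all other fluctuations through
the first column of $\delta\phi^u$.

Up to this point we have not used $v\neq0$, so exactly one Higgs doublet
is light. For $v\neq0$, $V_r$ gives a mass to its radial mode. The only
massless modes are thus the $9+3+3=15$ Goldstone bosons absorbed by the
gauge fields.

This lets us add all other invariant renormalizable terms, with
sufficiently small coefficients. The term $V_r$ grows quartically in every
direction, so the new absolute minimum stays close to the old orbit. A
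transformation in $G$ moves it into a small ball normal to that orbit and
centered on Eq.\ (\ref{vev}). On this ball the potential is strictly
convex, by the mass analysis above, and has only one minimum. The group
$SU(3)_c\times U(1)_{em}\times Z_3$ preserves both the ball and the
potential, so it fixes that minimum. {\it The selection rule therefore
holds on an open set of couplings of the most general potential.}

Small neutrino masses need no further cancellation. For
$k=k'=\lambda_1=0$, reversing the signs of $\xi_3$, $\eta_3$, $\chi_1$ and
$n_3$ is an unbroken symmetry of Eqs.\ (\ref{yuk}) and (\ref{pot}), and it
forbids $M_\nu$. Small values of these three couplings are thus stable
under radiative corrections. A small $\lambda_1$ lowers the mass of one
neutral singlet, which does not affect the running of the gauge couplings.

\section{Evolution of the Gauge Couplings}

The hypercharge generator is
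$$Y={\rm diag}(-\tfrac16,-\tfrac16,\tfrac13)_L
+{\rm diag}(-\tfrac23,\tfrac13,\tfrac13)_R .$$
At $M_U$ this gives
$\alpha_Y^{-1}=2(\frac16+\frac23)\alpha_U^{-1}$, so that
$\alpha_1=\frac53\alpha_Y$ as usual. We work at one loop, as in ref.\
\cite{bos}, and place all superheavy fields at $M_U$.

Below $M_U$ there are the leptoquarks and the three pairs of doublets
$E$. The latter enter only through the geometric mean $\bar M_E$ of their
masses, which is set by $c_3$. The coefficients
$b=-\frac{11}3C_2+\frac23T_f+\frac13T_s$, for Weyl fermions and complex
scalars, are given in Table \ref{t2}.
\begin{table}[htb]
\centering
\begin{tabular}{|c||c|c|c|}
\hline
&$b_1$&$b_2$&$b_3$\\ \hline
standard model&$41/10$&$-19/6$&$-7$\\ \hline
$\xi_Q\ (3,2,\frac16)$&$1/30$&$1/2$&$1/3$\\
$\xi_u\ (\bar3,1,-\frac23)$&$4/15$&0&$1/6$\\
$\xi_d\ (\bar3,1,\frac13)$&$1/15$&0&$1/6$\\ \hline
$E$, three pairs $(1,2,\pm\frac12)$&$6/5$&2&0\\ \hline
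\end{tabular}
\caption{Contributions to the beta functions below $M_U$.}
\label{t2}
\end{table}

Let $t_U$, $t_\xi$ and $t_E$ be the logarithms of $M_U/M_Z$, $m_\xi/M_Z$
and $\bar M_E/M_Z$. Then
\begin{equation}
2\pi\alpha_i^{-1}(M_Z)=2\pi\alpha_U^{-1}+b_i^{SM}t_U
+b_i^\xi(t_U-t_\xi)+b_i^E(t_U-t_E).
\end{equation}
We use $\alpha^{-1}=127.95$, $\sin^2\theta_W=0.2312$ and $\alpha_s=0.118$
at $M_Z=91.19$ GeV. Taking differences,
\begin{align}
\tfrac{19}3t_U+\tfrac2{15}t_\xi+\tfrac45t_E
&=2\pi(\alpha_1^{-1}-\alpha_2^{-1})=184.97,\nonumber\\
\tfrac{17}3t_U+\tfrac16t_\xi-2t_E
&=2\pi(\alpha_2^{-1}-\alpha_3^{-1})=132.62 . \label{rg}
\end{align}
The solution is
\begin{equation}
t_U=27.68-\tfrac1{43}t_\xi,\qquad t_E=12.11+\tfrac3{172}t_\xi .
\end{equation}
The scales are correctly ordered, and no operator of higher dimension has
been used. Some solutions are shown in Table \ref{t3}.
\begin{table}[htb]
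\centering
\begin{tabular}{|c||c|c|c||c|}
\hline
$m_\xi$ (TeV)&$M_U$ (GeV)&$\bar M_E$ (GeV)&$\alpha_U^{-1}$
&$\tau(P\to e^+\bar\nu\bar\nu)$ (yr)\\ \hline
2&$8.9\times10^{13}$&$1.7\times10^7$&36.6&$2\times10^{33}$\\
3&$8.8\times10^{13}$&$1.8\times10^7$&36.7&$4\times10^{34}$\\
10&$8.6\times10^{13}$&$1.8\times10^7$&36.8&$6\times10^{38}$\\ \hline
\end{tabular}
\caption{Solutions of Eq.\ (\ref{rg}). The lifetimes follow from Eq.\
(\ref{life}) with $f=0.5$ and $\Lambda=M_U$.}
\label{t3}
\end{table}

By Eq.\ (\ref{mass}) the doublet masses are in the ratio
$m_e:m_\mu:m_\tau$ at tree level. They are about $2\times10^5$,
$4\times10^7$ and $7\times10^8$ GeV, as assumed in Section 2.

Moderate threshold or two loop corrections move the solution without
removing it. A shift of one unit in each difference
$\alpha_i^{-1}-\alpha_j^{-1}$ in Eq.\ (\ref{rg}) changes $t_U$ by at most
1.1 and $t_E$ by at most 4.4. Above $M_U$ the single coupling has
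$b=-11+6+7=2$, so $\alpha_U^{-1}$ is still about 33 at the Planck mass.

In $SO(10)$, a scale of $10^{14}$ GeV would give far too fast a rate for
$P\to e^+\pi^0$. Here that amplitude is zero. The same scale enters Eq.\
(\ref{life}) instead, and for leptoquarks near 2 TeV it puts the three
lepton mode about an order of magnitude beyond the present limit.

\section{Conclusions}

We have constructed a unified model whose dominant proton decay is
$P\to e^+\bar\nu\bar\nu$. It improves on ref.\ \cite{bos} in three
respects: the two body modes vanish exactly, the vacuum is proved to be
the absolute minimum of the tree level potential, and the couplings unify
without gravity. Compared with refs.\ \cite{hh,fhs}, the protecting
symmetry is an unbroken element of a unified group, and it is compatible
with arbitrary neutrino mixing. Neither $SU(5)$ nor $SO(10)$ can provide
such a symmetry.

The model predicts Dirac neutrinos, a positron spectrum $x^2(1-x)$, and
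invisible neutron decay at nearly the proton's rate. Observation of
$P\to e^+\pi^0$ or of neutrinoless double beta decay would exclude it.

The Higgs and leptoquark masses are fine tuned, and $\bar M_E$ is fitted
to obtain unification. The lifetime depends on $f$, $\Lambda$ and $m_\xi$,
so the values in Table \ref{t3} are examples. We have not analysed
collider bounds or cosmology, where the light right--handed neutrinos and
the long lived lightest doublet $E$ will give further constraints.

\begin{thebibliography}{99}
\bibitem{sk1} A. Takenaka {\it et al.}, Phys. Rev. {\bf D102} (2020)
112011.
\bibitem{sk2} V. Takhistov {\it et al.}, Phys. Rev. Lett. {\bf 113} (2014)
101801.
\bibitem{pati} J.C. Pati, Phys. Rev. {\bf D29} (1984) 1549;
P.J. O'Donnell and U. Sarkar, Phys. Lett. {\bf B316} (1993) 121.
\bibitem{bos} B. Brahmachari, P.J. O'Donnell and U. Sarkar,
hep-ph/9406371.
\bibitem{dfs} I. Dor\v sner, S. Fajfer and O. Sumensari, arXiv:2202.08287.
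\bibitem{hh} T. Hambye and J. Heeck, arXiv:1712.04871.
\bibitem{weinberg} S. Weinberg, Phys. Rev. {\bf D22} (1980) 1694.
\bibitem{gs} P.-H. Gu and U. Sarkar, arXiv:1110.4581.
\bibitem{adpy} T. Appelquist, B.A. Dobrescu, E. Pont\'on and H.-U. Yee,
Phys. Rev. Lett. {\bf 87} (2001) 181802.
\bibitem{fhs} R.M. Fonseca, M. Hirsch and R. Srivastava, Phys. Rev.
{\bf D97} (2018) 075026.
\bibitem{eft} {\it Nucleon decays into three leptons: contact
contributions}, arXiv:2512.09287; J.-H. Liang, X.-D. Ma and X. Zhao,
arXiv:2610.36902.
\bibitem{witten} E. Witten, hep-ph/0201018; M. Fallbacher, M. Ratz and
P.K.S. Vaudrevange, Phys. Lett. {\bf B705} (2011) 503. The obstruction
appears in a particular $SU(5)$ model in B. Fornal and B. Grinstein,
arXiv:1808.00953.
\bibitem{trin} A. de R\'ujula, H. Georgi and S.L. Glashow, in {\it Fifth
Workshop on Grand Unification} (World Scientific, 1984) p.~88; K.S. Babu,
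X.-G. He and S. Pakvasa, Phys. Rev. {\bf D33} (1986) 763.
\bibitem{sww} S. Willenbrock, hep-ph/0302168; J. Sayre, S. Wiesenfeldt and
S. Willenbrock, hep-ph/0601040. These papers obtain unification near
$10^{14}$ GeV from extra Higgs doublets.
\bibitem{grw} S. Gukov, M. Rangamani and E. Witten, JHEP {\bf 12} (1998)
025.
\bibitem{dirac} M. Roncadelli and D. Wyler, Phys. Lett. {\bf B133} (1983)
325; P. Roy and O. Shanker, Phys. Rev. Lett. {\bf 52} (1984) 713.
\bibitem{lat} Y. Aoki, T. Izubuchi, E. Shintani and A. Soni, Phys. Rev.
{\bf D96} (2017) 014506.
\bibitem{cwh} M. Claudson, M.B. Wise and L.J. Hall, Nucl. Phys. {\bf B195}
(1982) 297.
\end{thebibliography}
\end{document}
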